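\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\arc}{\mathsf{arc}}
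\newcommand{\SP}{\mathsf{SP}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\concat}{\mathsf{concat}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\title{Noncrossing arc diagrams and the cohomology of quotientopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each lattice congruence of the weak order on permutations defines a polytope, its quotientope, and thus a projective toric variety, which is usually singular.
We determine the integral cohomology rings of all these varieties at once: the products of shard polytopes over the noncrossing arc diagrams of the congruence form a basis, and they multiply by a quadratic straightening law independent of the congruence.
We deduce that these rings are Koszul, that the diagrams of any congruence satisfy top-heavy inequalities when counted by number of arcs, and that the Hopf algebras on decorated noncrossing arc diagrams degenerate to Hopf algebras of cohomology classes.
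\end{abstract}

\maketitle

\section{Introduction}

Permutations, binary trees and binary sequences each carry a lattice, a polytope and a Hopf algebra.
N.~Reading~\cite{Rea05} explained much of this coincidence by the lattice congruences of the weak order on~$\fS_n$.
A congruence glues the chambers of the braid fan into a quotient fan, and suitable families of congruences define Hopf subalgebras of the algebra of C.~Malvenuto and C.~Reutenauer~\cite{MR95}, such as those on binary trees~\cite{LR98} and on diagonal rectangulations~\cite{LR12}.
He later encoded each congruence by an ideal~$\cI$ of arcs, and its classes by the noncrossing arc diagrams in~$\cI$~\cite{Rea15}.
On the algebraic side, V.~Pilaud~\cite{Pil19} used decorations to place the diagrams of all congruences in Hopf algebras.
On the geometric side, V.~Pilaud and F.~Santos~\cite{PS19} proved that each quotient fan is the normal fan of a polytope, called a quotientope.
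A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR23} then obtained such a polytope~$Q_\cI$ as a Minkowski sum of shard polytopes, one for each arc of~$\cI$.

In these works, a diagram stands for a vertex of~$Q_\cI$, and the Hopf algebras consist of functions on these vertices.
Our goal is to show that the same diagrams describe the whole cohomology ring of the toric variety~$X_\cI$ of~$Q_\cI$.
This is not to be expected from general principles.
There are doubly exponentially many congruences, and only exponentially many of them have a simple quotientope~\cite{HM21}, so that~$X_\cI$ is almost always singular.
The Betti numbers of a singular toric variety are not determined by the face lattice of its polytope~\cite{McC89}, and odd cohomology already appears for the octahedron, which is a deformed permutahedron.

To each arc~$\alpha$ we attach the class~$x_\alpha$ of its shard polytope, and to each noncrossing arc diagram~$D$ the monomial~$x_D = \prod_{\alpha \in D} x_\alpha$.
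Our main result (Theorems~\ref{thm:basis} and~\ref{thm:cohomology}) is that \emph{for every arc ideal~$\cI$, the monomials~$x_D$ with~$D \subseteq \cI$ form a basis of~$H^*(X_\cI; \Z)$}.
Thus the cohomology of the permutahedral variety has a single basis in which every lattice congruence selects a subring by keeping some of the basis elements, as parabolic subgroups do with Schubert classes.
This has the following consequences.
\begin{enumerate}[(i)]
\item The ring~$H^*(X_\cI; \Z)$ is presented by quadratic relations that do not depend on~$\cI$. They form a Gr\"obner basis, so the ring is Koszul over any field (Theorem~\ref{thm:straightening}).
\item If~$h_k$ counts the diagrams in~$\cI$ with~$k$ arcs and~$d = \dim Q_\cI$, then~$h_k \le h_j$ for~$k \le j \le d-k$, and the first differences of~$(h_k)$ up to the middle form an $M$-sequence (Theorem~\ref{thm:topHeavy}). So the inequalities of the $g$-theorem hold for all quotientopes, simple or not.
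\item The Minkowski sums of shard polytopes over noncrossing arc diagrams form a basis for lattice deformed permutahedra modulo valuations and translations, compatible with all congruences (Theorem~\ref{thm:valuations}).
\item The Hopf algebras of~\cite{Pil19} are the generic fibers of flat families whose special fibers are Hopf algebras on the cohomology of the varieties~$X_\cI$ (Theorem~\ref{thm:Hopf}).
\end{enumerate}

The closest earlier result is the case of diagrams with one arc: shard polytopes form a linear basis for deformed permutahedra up to translation~\cite{PPR23}.
For the smooth permutahedral variety, other monomial bases are given in~\cite{FY04, BES24}, a quadratic Gr\"obner basis in~\cite{Cor23}, and a valuative basis in~\cite{DF10, EHL23}.
These do not treat lattice quotients.
Our sums over faces are the localization formulas of equivariant cohomology~\cite{AB84, GKM98}, and our affine paving adapts the usual one for smooth toric varieties~\cite[Sect.~5.2]{Ful93}.
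The passage from a paving to top-heavy inequalities is due to A.~Bj\"orner and T.~Ekedahl~\cite{BE09}, after R.~Stanley~\cite{Sta80}, and it also underlies the proof by J.~Huh and B.~Wang of the Dowling--Wilson conjecture for realizable matroids~\cite{HW17}.
The coproduct in~(iv) comes from taking faces of deformed permutahedra, as in~\cite{AA23, AS23}.
Note that we only consider symmetric groups, that our straightening coefficients are computed by inverting a unitriangular matrix rather than by a closed formula, and that we do not decide whether~$(h_k)$ is always unimodal.

Section~\ref{sec:background} collects what we need on arcs, congruences and shard polytopes.
Section~\ref{sec:basis} proves the basis theorem and the straightening law for rings of piecewise polynomials, by elementary means.
Section~\ref{sec:applications} identifies these rings with equivariant cohomology rings and derives the applications.

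%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lattice congruences, arc diagrams and shard polytopes}
\label{sec:background}

The material of this section comes from~\cite{Rea15, PPR23}.
We include a proof of Lemma~\ref{lem:lengths} since we need it in a precise form.

\subsection{Arcs and lattice congruences}

We write~$[n] = \{1, \dots, n\}$ and~${]a,b[} = \{a+1, \dots, b-1\}$.
Permutations are words~$\sigma = \sigma_1 \dots \sigma_n$, and the \defn{weak order} on~$\fS_n$ is the inclusion order on inversion sets.
Let~$\sigma s_i$ be obtained from~$\sigma$ by exchanging~$\sigma_i$ and~$\sigma_{i+1}$.
We call~$\{\sigma, \sigma s_i\}$ an \defn{edge}.
We have~$\sigma s_i < \sigma$ exactly when~$i$ is a \defn{descent} of~$\sigma$, meaning that~$\sigma_i > \sigma_{i+1}$.

An \defn{arc} is a triple~$\alpha = (a, b, S)$ with~$1 \le a < b \le n$ and~$S \subseteq {]a,b[}$, and its \defn{length} is~$b-a$.
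It is drawn as an $x$-monotone curve from~$a$ to~$b$ which goes over the points of~$S$ and under the other points of~$]a,b[$.
Let~$\cA_n$ be the set of arcs.
Two arcs are \defn{compatible} if they have different left endpoints, have different right endpoints, and can be drawn without crossing.
A \defn{noncrossing arc diagram}, or simply a \defn{diagram}, is a set of pairwise compatible arcs.
The \defn{subarcs} of~$(a, b, S)$ are the arcs~$(p, q, S \cap {]p,q[})$ for~$a \le p < q \le b$.
An \defn{arc ideal} is a subset of~$\cA_n$ closed under taking subarcs.

The \defn{label} of the edge~$\{\sigma, \sigma s_i\}$, where~$\{\sigma_i, \sigma_{i+1}\} = \{p < q\}$, is the arc
\[
\arc(\sigma, i) = \big( p, \, q, \, \{\sigma_1, \dots, \sigma_{i-1}\} \cap {]p,q[} \big).
\]
Let~$\delta(\sigma)$ be the set of arcs~$\arc(\sigma, i)$ for the descents~$i$ of~$\sigma$.
For an arc ideal~$\cI$, let~$\equiv_\cI$ be the equivalence relation on~$\fS_n$ generated by the edges whose label is not in~$\cI$.

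\begin{theorem}[{\cite[Sect.~3 \& 4]{Rea15}}]
\label{thm:Reading}
The map~$\delta$ is a bijection from~$\fS_n$ to the diagrams in~$\cA_n$.
The map~$\cI \mapsto {\equiv_\cI}$ is a bijection from the arc ideals to the lattice congruences of the weak order.
The classes of~$\equiv_\cI$ are intervals, and~$\sigma$ is the minimum of its class if and only if~$\delta(\sigma) \subseteq \cI$.
\end{theorem}

\subsection{Shard polytopes}

The \defn{braid fan} has a \defn{chamber}~$\{u \in \R^n \mid u_{\sigma_1} \le \dots \le u_{\sigma_n}\}$ for each~$\sigma \in \fS_n$.
A \defn{deformed permutahedron} is a polytope whose normal fan coarsens the braid fan.
The \defn{shard polytope}~$\SP(\alpha)$ of~$\alpha = (a, b, S)$ is the convex hull of the vectors~$\sum_{j=1}^r (e_{a_j} - e_{b_j})$, where~$r \ge 0$, $a \le a_1 < b_1 < \dots < a_r < b_r \le b$, all~$a_j$ lie in~$\{a\} \cup S$, and no~$b_j$ does.
It is a deformed permutahedron~\cite{PPR23}.
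Let~$v_\alpha(\sigma)$ be its vertex whose normal cone contains the chamber of~$\sigma$.

\begin{lemma}
\label{lem:lengths}
We have~$v_\alpha(\sigma) - v_\alpha(\sigma s_i) = \lambda \, (e_{\sigma_{i+1}} - e_{\sigma_i})$ for an integer~$\lambda \ge 0$.
Moreover, $\lambda = 0$ unless~$\arc(\sigma, i)$ is a subarc of~$\alpha$, and~$\lambda = 1$ if~$\arc(\sigma, i) = \alpha$.
\end{lemma}

\begin{proof}
For~$U \subseteq [n]$, form a word by reading~$k = a, \dots, b$ and writing~$+$ if~$k$ is in both~$\{a\} \cup S$ and~$U$, writing~$-$ if~$k$ is in neither, and writing nothing otherwise.
By definition of~$\SP(\alpha)$, the maximum of~$\sum_{k \in U} z_k$ over~$z \in \SP(\alpha)$ is the number~$N(U)$ of factors~$+-$ in this word.
The chamber of~$\sigma$ contains the indicator vectors of the sets~$\{\sigma_k, \dots, \sigma_n\}$, so
\begin{equation}
\label{eq:vertex}
v_\alpha(\sigma) = \sum_{k=1}^n \big( N(\{\sigma_k, \dots, \sigma_n\}) - N(\{\sigma_{k+1}, \dots, \sigma_n\}) \big) \, e_{\sigma_k}.
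\end{equation}
Let~$\{\sigma_i, \sigma_{i+1}\} = \{p < q\}$ and~$U = \{\sigma_{i+2}, \dots, \sigma_n\}$.
The formula of the statement follows from~\eqref{eq:vertex} with
\[
\lambda = N(U \cup \{p\}) + N(U \cup \{q\}) - N(U) - N(U \cup \{p,q\}),
\]
and~$\lambda \ge 0$ since~$v_\alpha(\sigma)$ maximizes the linear forms of the chamber of~$\sigma$.

Clearly~$\lambda = 0$ if~$p$ or~$q$ is outside~$[a,b]$, so assume that~$a \le p < q \le b$.
Suppose that some~$k \in {]p,q[}$ writes a sign.
Cutting the word at this sign expresses~$N$, on the four sets above, as a term depending only on the presence of~$p$ plus a term depending only on the presence of~$q$.
Hence~$\lambda = 0$.
If no~$k \in {]p,q[}$ writes a sign, then~$S \cap {]p,q[} = {]p,q[} \ssm U$, which says that~$\arc(\sigma, i)$ is a subarc of~$\alpha$.
If moreover~$(p,q) = (a,b)$, then~$N$ is~$1$ on~$U \cup \{p\}$ and~$0$ on the three other sets, so~$\lambda = 1$.
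\end{proof}

\subsection{Quotientopes}

The \defn{quotientope} of an arc ideal~$\cI$ is the Minkowski sum~$Q_\cI = \sum_{\alpha \in \cI} \SP(\alpha)$.
Its vertices are the points~$v_\cI(\sigma) = \sum_{\alpha \in \cI} v_\alpha(\sigma)$.
By Lemma~\ref{lem:lengths}, the vector~$v_\cI(\sigma) - v_\cI(\sigma s_i)$ is a positive multiple of~$e_{\sigma_{i+1}} - e_{\sigma_i}$ if~$\arc(\sigma, i) \in \cI$, and is zero otherwise.
As normal cones are convex, this gives the following statement.

\begin{proposition}[\cite{PPR23}]
\label{prop:quotientope}
We have~$v_\cI(\sigma) = v_\cI(\tau)$ if and only if~$\sigma \equiv_\cI \tau$.
The dimension of~$Q_\cI$ is the number of arcs of length one in~$\cI$.
\end{proposition}

The normal fan of~$Q_\cI$ is the \defn{quotient fan} of~$\equiv_\cI$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A monomial basis indexed by noncrossing arc diagrams}
\label{sec:basis}

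In this section, we attach a ring to each arc ideal and exhibit a basis of it.
The proof pairs monomials with faces of the permutahedron and shows that the resulting matrix is unitriangular.

\subsection{The ring of an arc ideal}

Let~$R = \Z[t_1, \dots, t_n]$, graded by~$\deg t_j = 1$.

\begin{definition}
\label{def:ring}
For an arc ideal~$\cI$, let~$\cR_\cI$ be the set of maps~$f : \fS_n \to R$ such that, for all~$\sigma$ and~$i$,
\begin{enumerate}[(i)]
\item $f(\sigma) - f(\sigma s_i)$ is divisible by~$t_{\sigma_{i+1}} - t_{\sigma_i}$,
\item $f(\sigma) = f(\sigma s_i)$ whenever~$\arc(\sigma, i) \notin \cI$.
\end{enumerate}
It is a graded $R$-algebra for the pointwise operations.
We set~$\cH_\cI = \cR_\cI / (t_1, \dots, t_n) \cR_\cI$.
\end{definition}

In other words, $\cR_\cI$ consists of the continuous piecewise polynomial functions with integer coefficients on the quotient fan.
It is a subalgebra of~$\cR = \cR_{\cA_n}$.

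For an arc~$\alpha$, define~$x_\alpha(\sigma) \in R$ by replacing each~$e_j$ by~$t_j$ in~$v_\alpha(\sigma)$.
By Lemma~\ref{lem:lengths}, $x_\alpha$ is an element of degree one of~$\cR_\cI$ for every ideal~$\cI$ containing~$\alpha$.
For a multiset~$E$ of arcs, we put~$x_E = \prod_{\alpha \in E} x_\alpha$.

For two multisets of arcs, write~$D \preceq E$ if there is an injection~$\varphi : D \to E$ such that each~$\gamma \in D$ is a subarc of~$\varphi(\gamma)$.
If~$D \preceq E$ and~$D \ne E$, then the total length of~$D$ is smaller than that of~$E$.
In particular, $\preceq$ is a partial order.

\subsection{Integration over faces}

Let~$\pi = B_1 | \cdots | B_r$ be an ordered set partition of~$[n]$.
Let~$\fS_\pi$ be the set of permutations~$\tau = w_1 \cdots w_r$ where each word~$w_j$ is an ordering of~$B_j$.
For a word~$w = c_1 \dots c_m$ with distinct letters, let~$\omega(w) = (t_{c_2} - t_{c_1}) \cdots (t_{c_m} - t_{c_{m-1}})$.
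For~$f \in \cR$, define
\[
\int_\pi f = \sum_{\tau \in \fS_\pi} \frac{f(\tau)}{\omega_\pi(\tau)},
\qquad\text{where}\quad
\omega_\pi(w_1 \cdots w_r) = \omega(w_1) \cdots \omega(w_r).
\]

Let~$D(\pi)$ be the set of the~$n-r$ arcs~$\big( p, q, (B_1 \cup \dots \cup B_{j-1}) \cap {]p,q[} \big)$, where~$j \in [r]$ and~$p < q$ are consecutive elements of~$B_j$.
Consider such an arc~$\gamma$.
We say that an edge inside~$\fS_\pi$ \defn{straddles}~$\gamma$ if it exchanges two letters~$p', q'$ of~$B_j$ with~$p' \le p < q \le q'$.
Since~$]p,q[$ contains no letter of~$B_j$, we have the following fact:
\begin{equation}
\label{eq:straddle}
\text{if an edge straddles~$\gamma$, then~$\gamma$ is a subarc of its label, with equality iff~$(p',q') = (p,q)$.}
\end{equation}

We compute~$\int_\pi$ in two stages.
Fix~$C \subseteq D(\pi)$, and cut the blocks of~$\pi$ between the two endpoints of each arc of~$C$.
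This produces~$r + |C|$ sets, that we call \defn{pieces}.
A \defn{$C$-type}~$\theta$ is a choice of an ordering of each piece.
Let~$\omega(\theta)$ be the product of the polynomials~$\omega$ of these orderings, and let~$\fS_\theta$ be the set of permutations of~$\fS_\pi$ which induce these orderings.
For~$g \in \cR$, define
\[
J_\theta(g) = \omega(\theta) \sum_{\tau \in \fS_\theta} \frac{g(\tau)}{\omega_\pi(\tau)}.
\]

\begin{lemma}
\label{lem:partial}
Let~$C \subseteq D(\pi)$ and let~$g \in \cR$ be homogeneous of degree~$m$.
\begin{enumerate}[(i)]
\item For any $C$-type~$\theta$, $J_\theta(g)$ is a homogeneous element of~$R$ of degree~$m - |C|$. In particular, it vanishes if~$m < |C|$.
\item If~$f \in \cR$ is constant on each edge that straddles an arc of~$C$, then~$f$ takes a single value~$f(\theta)$ on each~$\fS_\theta$, and
\[
\int_\pi fg = \sum_\theta \frac{f(\theta) \, J_\theta(g)}{\omega(\theta)}.
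\]
\end{enumerate}
\end{lemma}

\begin{proof}
The rational function~$J_\theta(g)$ is homogeneous of degree~$(n - r - |C|) + m - (n-r) = m - |C|$.
The denominators~$\omega_\pi(\tau)$ are squarefree products of primes~$t_q - t_p$ of the factorial ring~$R$.
For~(i), it is thus enough to see that~$J_\theta(g)$ has no pole along any~$t_q - t_p$.
Only the permutations~$\tau$ in which~$p$ and~$q$ are adjacent and in the same block can contribute such a pole.

If~$p$ and~$q$ lie in the same piece, they are then also adjacent in~$\theta$, and the factor~$\omega(\theta)$ cancels the pole.
Otherwise, exchanging~$p$ and~$q$ matches these permutations in pairs~$\tau, \tau'$ inside~$\fS_\theta$.
We can write~$\omega_\pi(\tau) = (t_q - t_p) \, \eta$ and~$\omega_\pi(\tau') = -(t_q - t_p) \, \eta'$, where~$\eta$ and~$\eta'$ are prime to~$t_q - t_p$ and congruent modulo~$t_q - t_p$.
Then
\[
\frac{g(\tau)}{\omega_\pi(\tau)} + \frac{g(\tau')}{\omega_\pi(\tau')} = \frac{g(\tau) \, \eta' - g(\tau') \, \eta}{(t_q - t_p) \, \eta \, \eta'},
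\]
and the numerator is divisible by~$t_q - t_p$ by Definition~\ref{def:ring}\,(i).

For~(ii), any two elements of~$\fS_\theta$ are connected by exchanges of adjacent letters lying in different pieces of the same block.
Each such exchange straddles an arc of~$C$, so~$f$ is constant on~$\fS_\theta$.
The formula is obtained by grouping the terms of~$\int_\pi fg$ by $C$-type.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}
\label{prop:integrals}
Let~$\pi$ be an ordered set partition of~$[n]$.
\begin{enumerate}[(i)]
\item The map~$\int_\pi$ is $R$-linear from~$\cR$ to~$R$.
\item If~$f \in \cR_\cI$ and~$D(\pi) \not\subseteq \cI$, then~$\int_\pi f = 0$.
\item If~$E$ is a multiset of arcs and~$\int_\pi x_E \ne 0$, then~$D(\pi) \preceq E$.
\item We have~$\int_\pi x_{D(\pi)} = 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is Lemma~\ref{lem:partial}\,(i) for~$C = D(\pi)$, where all pieces are singletons.

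\smallskip
(ii) Pick~$\gamma \in D(\pi) \ssm \cI$.
By~\eqref{eq:straddle}, the edges that straddle~$\gamma$ have their labels outside~$\cI$, so~$f$ is constant on each of them.
Apply Lemma~\ref{lem:partial} with~$C = \{\gamma\}$ and~$g = 1$.

\smallskip
(iii) Assume that~$D(\pi) \not\preceq E$.
By Hall's marriage theorem, there is~$C \subseteq D(\pi)$ such that the multiset~$E'$ of the arcs of~$E$ having a subarc in~$C$ satisfies~$|E'| < |C|$.
Let~$\alpha \in E \ssm E'$.
By~\eqref{eq:straddle}, the label of an edge that straddles an arc of~$C$ is not a subarc of~$\alpha$.
So~$x_\alpha$ is constant on this edge by Lemma~\ref{lem:lengths}.
Lemma~\ref{lem:partial} with~$f = x_{E \ssm E'}$ and~$g = x_{E'}$ now gives~$\int_\pi x_E = 0$.

\smallskip
(iv) We use induction on~$|D(\pi)|$, the case~$D(\pi) = \varnothing$ being trivial.
Let~$\gamma$ be an arc of maximal length in~$D(\pi)$, with endpoints~$p < q$ in the block~$B$, and take~$C = \{\gamma\}$.
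The block~$B$ is cut into two pieces~$B^- \ni p$ and~$B^+ \ni q$.
Since~$\gamma$ is not a subarc of any other arc of~$D(\pi)$, the argument of~(iii) shows that~$f = x_{D(\pi) \ssm \{\gamma\}}$ is constant on each edge that straddles~$\gamma$.

We claim that~$J_\theta(x_\gamma) = 1$ for every $C$-type~$\theta$.
By~\eqref{eq:straddle} and Lemma~\ref{lem:lengths}, $x_\gamma$ is constant on each edge that straddles~$\gamma$, except for the edges exchanging~$p$ and~$q$, where it changes by~$t_q - t_p$.
Hence there is~$y \in R$ such that, for~$\tau \in \fS_\theta$, we have~$x_\gamma(\tau) = y + t_q - t_p$ if~$p$ precedes~$q$ in~$\tau$, and~$x_\gamma(\tau) = y$ otherwise.
Let~$w^-$ and~$w^+$ be the orderings of~$B^-$ and~$B^+$ in~$\theta$.
As~$J_\theta(1) = 0$, we get
\[
J_\theta(x_\gamma) = \sum_w \frac{(t_q - t_p) \, \omega(w^-) \, \omega(w^+)}{\omega(w)},
\]
where~$w$ ranges over the shuffles of~$w^-$ and~$w^+$ in which~$p$ precedes~$q$.
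By Lemma~\ref{lem:partial}\,(i), this rational function is a constant.
To find it, replace~$t_j$ by~$t_j + z$ for all~$j \in B^+$ and let~$z \to \infty$.
The numerator has degree one in~$z$.
The degree of~$\omega(w)$ in~$z$ is the number of adjacent pairs of letters of~$w$ lying in different pieces.
This number is at least two unless~$w = w^- w^+$, as~$w^+ w^-$ is excluded.
The term of~$w^- w^+$ tends to~$1$ and all others tend to~$0$, which proves the claim.

Let~$\pi'$ be obtained from~$\pi$ by replacing~$B$ by~$B^- | B^+$.
All letters of~$B^-$ are smaller than all letters of~$B^+$, so~$D(\pi') = D(\pi) \ssm \{\gamma\}$.
Each~$\fS_\theta$ contains exactly one element~$\tau$ of~$\fS_{\pi'}$, and~$\omega_{\pi'}(\tau) = \omega(\theta)$.
By Lemma~\ref{lem:partial}\,(ii) and the induction hypothesis,
\[
\int_\pi x_{D(\pi)} = \sum_\theta \frac{f(\theta)}{\omega(\theta)} = \int_{\pi'} x_{D(\pi')} = 1. \qedhere
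\]
\end{proof}

\subsection{The basis theorem}

Let~$D = \delta(\sigma)$ be a diagram, and let~$\pi$ be the ordered partition given by the maximal decreasing runs of~$\sigma$.
Then~$D(\pi) = D$, and~$\sigma$ is the maximum of~$\fS_\pi$ in the weak order.
We write~$\int_D$ for~$\int_\pi$.

\begin{theorem}
\label{thm:basis}
For every arc ideal~$\cI$, the monomials~$x_D$, for the diagrams~$D \subseteq \cI$, form a basis of the $R$-module~$\cR_\cI$.
Consequently, they form a basis of the abelian group~$\cH_\cI$, and the natural map~$\cH_\cI \to \cH_{\cA_n}$ is injective.
\end{theorem}

\begin{proof}
We first observe that the maps~$\int_D$, for all diagrams~$D \subseteq \cA_n$, have no common kernel on~$\cR$.
Indeed, let~$f \ne 0$ and let~$\sigma$ be minimal in the weak order with~$f(\sigma) \ne 0$.
Then the sum defining~$\int_{\delta(\sigma)} f$ has exactly one nonzero term.

Consider now the matrix~$M_\cI$ with entries~$\int_D x_E$, where~$D$ and~$E$ range over the diagrams in~$\cI$.
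By Proposition~\ref{prop:integrals}\,(i), (iii) and~(iv), it has entries in~$R$ and is unitriangular with respect to~$\preceq$.
It is thus invertible over~$R$.
This shows that the monomials~$x_E$ are linearly independent.
It also shows that for any~$f \in \cR_\cI$, there are coefficients~$c_E \in R$ such that~$f' = f - \sum_{E \subseteq \cI} c_E \, x_E$ satisfies~$\int_D f' = 0$ for all diagrams~$D \subseteq \cI$.
Since~$f' \in \cR_\cI$, Proposition~\ref{prop:integrals}\,(ii) gives~$\int_D f' = 0$ for all the other diagrams as well.
Hence~$f' = 0$.
\end{proof}

\subsection{The straightening law}

We now describe the multiplication in this basis.
Call a \defn{bad pair} a multiset~$\{\alpha, \beta\}$ of two arcs that are equal or incompatible.

\begin{theorem}
\label{thm:straightening}
For each bad pair~$\{\alpha, \beta\}$ in~$\cA_n$, there is a relation
\begin{equation}
\label{eq:straightening}
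x_\alpha \, x_\beta = \sum_{D \preceq \{\alpha, \beta\}} c_{\alpha\beta}^D \; x_D,
\end{equation}
where~$D$ ranges over diagrams and~$c_{\alpha\beta}^D \in R$ is homogeneous of degree~$2 - |D|$.
For every arc ideal~$\cI$, the $R$-algebra~$\cR_\cI$ is presented by the generators~$x_\alpha$ for~$\alpha \in \cI$ and the relations~\eqref{eq:straightening} for the bad pairs in~$\cI$.
The ring~$\cH_\cI$ has the same presentation over~$\Z$, keeping only the terms with~$|D| = 2$.
Over any field, these relations form a quadratic Gr\"obner basis for~$\cH_\cI$, which is therefore a Koszul algebra.
\end{theorem}

\begin{proof}
Let~$M = M_{\cA_n}$.
Its entries vanish outside the relation~$\preceq$ and its diagonal entries are~$1$, so the same holds for~$M^{-1}$.
The coefficient of~$x_D$ in the expansion of~$x_\alpha x_\beta$ is~$\sum_{D'} (M^{-1})_{D,D'} \int_{D'} x_\alpha x_\beta$.
If it is nonzero, then~$D \preceq D' \preceq \{\alpha, \beta\}$ for some~$D'$ by Proposition~\ref{prop:integrals}\,(iii).
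This gives~\eqref{eq:straightening}, and the degrees follow by homogeneity.

If~$\alpha, \beta \in \cI$, then all arcs in~\eqref{eq:straightening} belong to~$\cI$.
Moreover, each~$D$ on the right has smaller total length than~$\{\alpha, \beta\}$, since a bad pair is not a diagram.
A multiset of arcs that is not a diagram contains a bad pair.
So the relations~\eqref{eq:straightening} rewrite any monomial as a combination of the monomials~$x_D$ with~$D \subseteq \cI$, by induction on total length.
These are independent by Theorem~\ref{thm:basis}, so no other relation is needed.
Setting all~$t_j$ to zero gives the presentation of~$\cH_\cI$.

Finally, choose a monomial order refining total length.
The leading monomials of the relations are the bad pairs, and the monomials not divisible by any of them form a basis.
The relations thus form a Gr\"obner basis, and an algebra with a quadratic Gr\"obner basis is Koszul~\cite{Fro99}.
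\end{proof}

\begin{example}
For~$n = 3$, let~$x_1, x_2$ be the classes of the arcs~$(1,2,\varnothing)$ and~$(2,3,\varnothing)$, and let~$y, y'$ be those of the two arcs from~$1$ to~$3$.
The ring~$\cH_{\cA_3}$ has basis~$1, x_1, x_2, y, y', x_1x_2$, and relations
\[
x_1^2 = x_2^2 = 0,
\qquad
x_1 y = x_2 y = x_1 y' = x_2 y' = y^2 = y'^2 = x_1x_2,
\qquad
yy' = 2 \, x_1x_2.
\]
Forgetting~$y'$ gives the ring of the Tamari congruence, and forgetting both~$y$ and~$y'$ gives that of the boolean congruence.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}
\label{sec:applications}

Let~$X_\cI$ be the complex projective toric variety of the lattice polytope~$Q_\cI$, with the action of the torus~$T = (\C^*)^n$.
We refer to~\cite{Ful93} for toric varieties, and we identify~$R$ with the $T$-equivariant cohomology of a point.
Throughout this section, $d$ is the dimension of~$Q_\cI$ and~$h_k$ is the number of diagrams in~$\cI$ with~$k$ arcs.

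\subsection{Cohomology rings}

We first show that, although~$Q_\cI$ need not be simple, it looks simple from each vertex when one looks downwards.
Let~$\xi = (n, n-1, \dots, 1)$.
If~$i$ is a descent of~$\sigma$, then~$\langle \xi, e_{\sigma_{i+1}} - e_{\sigma_i} \rangle > 0$.
Hence~$\sigma \mapsto \langle \xi, v_\cI(\sigma) \rangle$ is order-preserving, and~$\xi$ is not constant on any edge of~$Q_\cI$.
The \defn{top} of a face is its vertex maximizing~$\xi$.
A \defn{down edge} at a vertex~$v$ is an edge of~$Q_\cI$ with top~$v$.

\begin{lemma}
\label{lem:downFace}
Let~$\sigma$ be the minimum of its $\equiv_\cI$-class and let~$v = v_\cI(\sigma)$.
There is a face~$G$ of~$Q_\cI$ such that the faces with top~$v$ are the faces of~$G$ containing~$v$.
The edges of~$G$ at~$v$ have directions~$e_{\sigma_j} - e_{\sigma_{j+1}}$, for the descents~$j$ of~$\sigma$.
\end{lemma}

\begin{proof}
For a descent~$j$ of~$\sigma$, we have~$\sigma s_j \not\equiv_\cI \sigma$ by minimality.
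As the chambers of~$\sigma$ and~$\sigma s_j$ share a wall, $[v_\cI(\sigma s_j), v]$ is a down edge at~$v$, and it has the required direction.

We claim that there are no other down edges at~$v$.
The normal cone of such an edge contains a wall between two chambers~$\tau \equiv_\cI \sigma$ and~$\tau' \not\equiv_\cI \sigma$, where~$\tau$ covers~$\tau'$.
We have~$\sigma \le \tau$, and~$\sigma \not\le \tau'$ since classes are intervals.
Hence~$\sigma \wedge \tau' \le \sigma s_j$ for some descent~$j$ of~$\sigma$.
Since~$\sigma \wedge \tau' \equiv_\cI \tau \wedge \tau' = \tau'$, we obtain
\[
\sigma s_j = \sigma s_j \vee (\sigma \wedge \tau') \equiv_\cI \sigma s_j \vee \tau'.
\]
The right-hand side lies between~$\tau'$ and~$\tau$, and it is not~$\tau$ since~$\sigma s_j \not\equiv_\cI \sigma$.
So~$\sigma s_j \equiv_\cI \tau'$, and our edge is~$[v_\cI(\sigma s_j), v]$, as claimed.

Let~$\pi = B_1 | \cdots | B_r$ be given by the maximal decreasing runs of~$\sigma$, and let~$u \in \R^n$ take the value~$k$ on~$B_k$.
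The chambers containing~$u$ are those of~$\fS_\pi$.
So the face~$G$ of~$Q_\cI$ maximizing~$u$ has vertices~$v_\cI(\tau)$ for~$\tau \in \fS_\pi$.
It contains all down edges at~$v$, and its top is~$v$ since~$\sigma$ is the maximum of~$\fS_\pi$.
The edges of~$G$ at~$v$ are thus exactly the down edges at~$v$.
The lemma follows, as a face containing~$v$ has top~$v$ if and only if all its edges at~$v$ are down edges.
\end{proof}

The directions in Lemma~\ref{lem:downFace} are part of a basis of~$\Z^n$.
In particular, $G$ has dimension~$|\delta(\sigma)|$ and is simple at~$v$.
By Theorem~\ref{thm:Reading}, the number of $j$-dimensional faces of~$Q_\cI$ is therefore
\begin{equation}
\label{eq:faces}
f_j = \sum_k \binom{k}{j} \, h_k.
\end{equation}

A variety is \defn{paved by affine spaces} if it has a filtration by closed subvarieties whose successive differences are affine spaces.

\begin{theorem}
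\label{thm:cohomology}
For every arc ideal~$\cI$, the variety~$X_\cI$ is paved by affine spaces, and there are ring isomorphisms, doubling degrees,
\[
\cR_\cI \cong H_T^*(X_\cI; \Z)
\qquad\text{and}\qquad
\cH_\cI \cong H^*(X_\cI; \Z),
\]
which send~$x_\alpha$ to the first Chern class of the line bundle of~$\SP(\alpha)$.
In particular, $H^*(X_\cI; \Z)$ is generated in degree two, and~$H^{2k}(X_\cI; \Z)$ is free of rank~$h_k$, with basis given by the monomials~$x_D$ for the diagrams~$D \subseteq \cI$ with~$k$ arcs.
\end{theorem}

\begin{proof}
With the notation of Lemma~\ref{lem:downFace}, the torus orbits of the faces with top~$v$ form the affine chart at~$v$ of the toric variety of~$G$.
This chart is isomorphic to~$\C^{|\delta(\sigma)|}$, since the cone of~$G$ at~$v$ is generated by part of a lattice basis.
A subface of a face with top~$v$ has top either~$v$ or a vertex where~$\xi$ is smaller.
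Listing the vertices by increasing value of~$\xi$ thus gives a paving.

It follows that~$H^*(X_\cI; \Z)$ is free and concentrated in even degrees.
The Serre spectral sequence of the Borel construction then degenerates.
Hence~$H_T^*(X_\cI; \Z)$ is a free $R$-module, and~$H^*(X_\cI; \Z)$ is its quotient by the ideal generated by~$t_1, \dots, t_n$.
By the localization theorem~\cite{GKM98}, the kernel of the restriction to the fixed points is a torsion module, so it is zero.

Send an equivariant class to the map that associates with~$\sigma$ its restriction to the fixed point of~$v_\cI(\sigma)$.
This map satisfies Definition~\ref{def:ring}\,(ii).
It also satisfies Definition~\ref{def:ring}\,(i), because two distinct vertices~$v_\cI(\sigma)$ and~$v_\cI(\sigma s_i)$ are joined by an edge, whose orbit closure is a projective line with weight~$\pm(t_{\sigma_{i+1}} - t_{\sigma_i})$.
We obtain an injective morphism of $R$-algebras~$H_T^*(X_\cI; \Z) \to \cR_\cI$.
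For~$\alpha \in \cI$, the lattice polytope~$\SP(\alpha)$ is a Minkowski summand of~$Q_\cI$, so it defines an equivariant line bundle on~$X_\cI$.
Its weights at the fixed points are the vertices~$v_\alpha(\sigma)$, up to a global choice of sign.
The image of our morphism therefore contains~$x_\alpha$ for all~$\alpha \in \cI$, so it is all of~$\cR_\cI$ by Theorem~\ref{thm:basis}.
\end{proof}

\subsection{Top-heavy inequalities}

We use the following form of the hard Lefschetz theorem.
It combines the injectivity of the map from cohomology to intersection cohomology for paved varieties~\cite{Web04, BE09} with the hard Lefschetz theorem for intersection cohomology~\cite{BBD82}.

\begin{theorem}[{\cite[Sect.~2 \& 3]{BE09}}]
\label{thm:BE}
Let~$X$ be an irreducible complex projective variety of dimension~$d$, paved by affine spaces, and let~$\ell$ be the class of an ample line bundle.
For~$2k \le d$, multiplication by~$\ell^{d-2k}$ is injective on~$H^{2k}(X; \Q)$.
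\end{theorem}

Recall that an \defn{$M$-sequence} is the Hilbert function of a commutative graded algebra over a field which is generated in degree one.
These sequences are characterized by Macaulay's inequalities.

\begin{theorem}
\label{thm:topHeavy}
For every arc ideal~$\cI$, the numbers~$h_k$ of noncrossing arc diagrams in~$\cI$ with~$k$ arcs have the following properties.
\begin{enumerate}[(i)]
\item We have~$h_k \le h_j$ whenever~$k \le j \le d-k$.
\item With~$m = \lceil d/2 \rceil$, the sequence~$(h_0, \, h_1 - h_0, \, \dots, \, h_m - h_{m-1})$ is an $M$-sequence.
\item If~$d \ge 1$, then~$h_1 = h_{d-1}$ if and only if~$Q_\cI$ is simple, and in this case~$h_k = h_{d-k}$ for all~$k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class~$\ell = \sum_{\alpha \in \cI} x_\alpha$ of~$Q_\cI$ is ample.
By Theorems~\ref{thm:cohomology} and~\ref{thm:BE}, multiplication by~$\ell^{j-k}$ is injective from degree~$k$ to degree~$j$ of~$\cH_\cI \otimes \Q$ whenever~$k \le j \le d-k$.
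This proves~(i).
It also shows that the sequence in~(ii) is the beginning of the Hilbert function of~$(\cH_\cI \otimes \Q)/(\ell)$.
This algebra is generated in degree one by Theorem~\ref{thm:basis}, which proves~(ii).

For~(iii), Equation~\eqref{eq:faces} gives~$h_d = 1$ and~$f_{d-1} = h_{d-1} + d$.
Consider the normal fan of~$Q_\cI$ modulo its lineality space.
It has~$f_{d-1}$ rays, and by Theorem~\ref{thm:basis} its space of piecewise linear functions has dimension~$h_1 + d$.
A fan is simplicial exactly when any choice of values on its rays extends to a piecewise linear function, so here exactly when~$h_1 = h_{d-1}$.
In this case~$(h_k)$ is the $h$-vector of a simple polytope by~\eqref{eq:faces}, and it is symmetric by the Dehn--Sommerville relations.
\end{proof}

\begin{example}
For~$\cI = \cA_n$ and for the Tamari congruence, the~$h_k$ are the Eulerian and the Narayana numbers.
The congruence of diagonal rectangulations~\cite{LR12} keeps the arcs~$(a, b, S)$ with~$S = \varnothing$ or~$S = {]a,b[}$.
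For~$n = 4$, it drops two arcs, each of which is compatible with no other arc.
We get~$(h_k) = (1, 9, 11, 1)$, and by~\eqref{eq:faces} a polytope with~$22$ vertices, $34$ edges and~$14$ facets.
So the inequality~$h_k \le h_{d-k}$ can be strict, and~$H^*(X_\cI; \Q)$ need not satisfy Poincar\'e duality.
\end{example}

\subsection{Valuations on deformed permutahedra}

Consider the deformed permutahedra with vertices in the lattice~$\Lambda = \{z \in \Z^n \mid z_1 + \dots + z_n = 0\}$.
Let~$\Pi_n$ be the group generated by their indicator functions, modulo the relations~$\one_P = \one_{P+z}$ for~$z \in \Lambda$, and let~$[P]$ be the class of~$P$.
Any linear relation in~$\Pi_n$ is inherited by translation-invariant valuations, such as the volume or the Ehrhart polynomial.
By~\cite{Mor93} and~\cite[Appendix~A]{EHL23}, sending~$[P]$ to the line bundle~$L_P$ of~$P$ is an isomorphism from~$\Pi_n$ to the Grothendieck group~$K(X)$ of the smooth permutahedral variety~$X = X_{\cA_n}$.
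For a diagram~$D$, let~$P_D = \sum_{\alpha \in D} \SP(\alpha)$, with~$P_\varnothing = \{0\}$.

\begin{theorem}
\label{thm:valuations}
The classes~$[P_D]$, for the diagrams~$D \subseteq \cA_n$, form a basis of~$\Pi_n$.
If the normal fan of~$P$ coarsens the quotient fan of~$\equiv_\cI$, then the expansion of~$[P]$ involves only diagrams~$D \subseteq \cI$.
\end{theorem}

\begin{proof}
Since~$X$ is smooth and paved by affine spaces, its Chow ring is~$H^*(X; \Z)$.
This ring is torsion free, so it coincides with the graded ring of~$K(X)$ for the filtration by codimension~\cite[Chap.~15]{Ful98}.
The product~$\prod_{\alpha \in D} ([L_{\SP(\alpha)}] - 1)$ has leading term~$x_D$.
By Theorem~\ref{thm:cohomology}, these products form a basis of~$K(X)$.
Each of them equals~$\sum_{D' \subseteq D} (-1)^{|D \ssm D'|} [L_{P_{D'}}]$, and subsets of diagrams are diagrams.
So the classes~$[L_{P_D}]$ form a basis as well.

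For~$D \subseteq \cI$, the Chern character of this product is~$\prod_{\alpha \in D} (\exp(x_\alpha) - 1)$.
It lies in the subring~$\cH_\cI \otimes \Q$ of~$H^*(X; \Q)$ and has lowest term~$x_D$.
Hence the Chern characters of the~$L_{P_D}$ for~$D \subseteq \cI$ form a basis of~$\cH_\cI \otimes \Q$.
If the normal fan of~$P$ coarsens the quotient fan, then~$c_1(L_P) \in \cH_\cI$, so that the Chern character of~$L_P$ lies in~$\cH_\cI \otimes \Q$.
We conclude by injectivity of the Chern character on the free group~$K(X)$.
\end{proof}

\subsection{Hopf algebras}

We finally return to the setting of~\cite[Sect.~3]{Pil19}.
A \defn{decoration set} is a graded set~$\fX = \bigsqcup_n \fX_n$ with an associative concatenation~$\concat : \fX_m \times \fX_n \to \fX_{m+n}$, and with selections~$\select(\cX, V) \in \fX_{|V|}$ for~$\cX \in \fX_n$ and~$V \subseteq [n]$, which are transitive and commute with concatenation.
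We assume that~$\fX_0$ consists of a neutral element and that~$\select(\cX, [n]) = \cX$.
A map~$\Psi$ sending each~$\cX \in \fX_n$ to an arc ideal of~$\cA_n$ is \defn{conservative} if
\begin{enumerate}[(a)]
\item for~$\cX \in \fX_m$ and~$\cY \in \fX_n$, the ideal~$\Psi(\concat(\cX, \cY))$ contains the arcs of~$\Psi(\cX)$ and the arcs of~$\Psi(\cY)$ shifted by~$m$,
\item for~$V = \{r_1 < \dots < r_k\}$, if~$(r_a, r_b, S) \in \Psi(\cX)$ then~$(a, b, \{c \mid r_c \in S\}) \in \Psi(\select(\cX, V))$.
\end{enumerate}
It is shown in~\cite{Pil19} that the $\fX$-decorated permutations span a Hopf algebra, and that the sums over the classes of the congruences~$\equiv_{\Psi(\cX)}$ span a Hopf subalgebra~$\bk\fD$ over any field~$\bk$.

Consider the direct sum, over all~$n$ and~$\cX \in \fX_n$, of the groups of all maps~$\fS_n \to \Z[t_1, \dots, t_n]$.
Recording the exponents of monomials identifies it with the Hopf algebra of permutations decorated by~$\fX \times \N^*$, where~$\N^*$ is the set of words on~$\N$.
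Its operations read as follows, decorations and variables being attached to the letters.
The product of~$f$ on~$\fS_m$ and~$g$ on~$\fS_n$ sends~$\rho \in \fS_{m+n}$ to~$f(\rho') g(\rho'')$, where~$\rho'$ and~$\rho''$ are the subwords of~$\rho$ on the~$m$ smallest and the~$n$ largest letters, and the letters and variables of~$g$ are shifted by~$m$.
The coproduct is~$\triangle = \sum_{V \subseteq [n]} \triangle_V$, where~$\triangle_V f$ is the restriction of~$f$ to the permutations that begin with the letters of~$V$.
After standardizing letters and variables, we view it as a tensor with decorations~$\select(\cX, V)$ and~$\select(\cX, [n] \ssm V)$.

For~$w \in \bk^n$, let~$\cR_\cI(w)$ be the $\bk$-vector space obtained from~$\cR_\cI$ by specializing each~$t_j$ to~$w_j$.
By Theorem~\ref{thm:basis}, it has the basis~$(x_D)_{D \subseteq \cI}$ for every~$w$.
By Theorem~\ref{thm:cohomology}, $\cR_\cI(0) = H^*(X_\cI; \bk)$.

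\begin{theorem}
\label{thm:Hopf}
Let~$\Psi$ be conservative.
\begin{enumerate}[(i)]
\item The sum~$\bigoplus_{\cX} \cR_{\Psi(\cX)}$ is a Hopf subalgebra. The product of~$x_D$ and~$x_E$ is the monomial of the diagram obtained by placing~$E$ to the right of~$D$.
\item For any~$\Omega \subseteq \bk$, the sum~$\bigoplus_n \bigoplus_{\cX \in \fX_n, \, w \in \Omega^n} \cR_{\Psi(\cX)}(w)$ inherits a Hopf algebra structure. Evaluation at~$w$ is a Hopf morphism to the algebra~$\bk\fD$ of the decoration set~$\fX \times \Omega^*$. It is bijective on each component where the letters of~$w$ are distinct.
\item In particular, $\bigoplus_{\cX} H^*(X_{\Psi(\cX)}; \bk)$ is a Hopf algebra with a basis indexed by the decorated noncrossing arc diagrams, graded both by the number of points and by the number of arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By~\eqref{eq:vertex}, $x_\alpha(\rho)$ depends only on the relative order in~$\rho$ of the letters lying weakly between the endpoints of~$\alpha$.
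This gives the product rule, and stability under product follows from~(a) and Theorem~\ref{thm:basis}.

For the coproduct, fix~$\cX \in \fX_n$ and~$V \subseteq [n]$, and let~$\cI' = \Psi(\select(\cX, V))$ and~$\cI'' = \Psi(\select(\cX, [n] \ssm V))$.
The map~$\triangle_V$ respects pointwise products, and sends each variable~$t_j$ to a variable of one of the two factors.
By Theorem~\ref{thm:basis}, it is enough to show that~$\triangle_V x_\alpha \in \cR_{\cI'} \otimes \cR_{\cI''}$ for~$\alpha \in \Psi(\cX)$.
Let~$\rho = \sigma\tau$, where~$\sigma$ is an ordering of~$V$.
In~\eqref{eq:vertex} for~$\rho$, the first~$|V|$ terms depend only on~$\sigma$, and the others only on~$\tau$.
Thus~$\triangle_V x_\alpha = x' \otimes 1 + 1 \otimes x''$, where~$x'$ and~$x''$ satisfy Definition~\ref{def:ring}\,(i).
Suppose that~$x'$ is not constant on some edge.
By Lemma~\ref{lem:lengths}, the label of the corresponding edge of~$\fS_n$ is a subarc of~$\alpha$, so it lies in~$\Psi(\cX)$.
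By~(b), the label of the original edge lies in~$\cI'$.
Hence~$x' \in \cR_{\cI'}$, and in the same way~$x'' \in \cR_{\cI''}$.
We obtain a connected graded subbialgebra, hence a Hopf subalgebra.

\smallskip
(ii) The product and the maps~$\triangle_V$ are linear over the variables, up to renaming them.
They can thus be specialized, the words~$w$ being concatenated and selected along with the letters, and the bialgebra axioms are preserved.
Evaluation commutes with these operations and produces functions that are constant on congruence classes, that is, elements of~$\bk\fD$.
Assume now that the letters of~$w$ are distinct, and that a combination of the~$x_E$ with coefficients in~$\bk$ evaluates to zero on all permutations.
No denominator~$\omega_\pi(\tau)$ vanishes at~$w$, so all integrals~$\int_D$ of this combination vanish at~$w$.
The matrix~$M_{\Psi(\cX)}$ remains unitriangular at~$w$, so the combination is trivial.
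Evaluation is thus injective on this component, and it is bijective since the two dimensions agree by Theorem~\ref{thm:Reading}.

\smallskip
(iii) Take~$\Omega = \{0\}$, and note that the product and the coproduct preserve the polynomial degree.
\end{proof}

\begin{example}
With one decoration in each size and~$\Psi = \cA_n$, we obtain a Hopf algebra on the cohomology of the permutahedral varieties, with a basis indexed by all noncrossing arc diagrams.
Every sequence of ideals~$\cI_n \subseteq \cA_n$ satisfying~(a) and~(b) gives a Hopf subalgebra~$\bigoplus_n H^*(X_{\cI_n}; \bk)$, spanned by a subset of this basis.
This applies to the congruences of binary trees, of binary sequences and of diagonal rectangulations.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
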